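# Homology of the Spaces of Real Linear Systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $m,p$ be positive integers. Consider the real linear systems $\dot x=Ax+Bu,\ y=Cx$ with $m$ inputs, $p$ outputs and $n$ states. The controllable and observable ones, taken up to a change of basis in the state space, form a smooth manifold $\mathcal R_n$ of dimension $n(m+p)$. The transfer function $C(s-A)^{-1}B$ identifies $\mathcal R_n$ with the space of strictly proper real rational $p\times m$ matrices of McMillan degree $n$. Equivalently [MH], it is the space of based real algebraic maps of degree $n$ from $\mathbb P^1$ to the Grassmannian $Gr(m,m+p)$.

The problem of describing the topology of these manifolds goes back to Brockett [Br]. Their homology is known when $m=1$ or $p=1$ (see 1.5). In this note we compute the groups $H_i(\mathcal R_n,\mathbb Z)$ for all $i,n,m,p$.

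**1.2.** Transposition exchanges $m$ and $p$, so we assume $m\le p$. Put
$$I=\{0,\dots,m-1\},\qquad J=\{p,\dots,p+m-1\}.$$
Cut each of these sets into pairs $\{c-1,c\}$ with $c$ even, and the remaining singletons. Let $I',J'$ be the sets of even members of the pairs, and let $I^\circ,J^\circ$ be the sets of singletons.

Let $P_0(t,z)=\sum\dim H_i(\mathcal R_n,\mathbb Q)\,t^iz^n$. For a prime $\ell$ and $r\ge1$, let $P_{\ell,r}$ be obtained from $P_0$ by adding $(t^i+t^{i+1})z^n$ for each summand $\mathbb Z/\ell^k$ of $H_i(\mathcal R_n,\mathbb Z)$ with $k\geq r$. Thus $P_{\ell,1}$ is the Poincaré series over $\mathbb F_\ell$, and the summands $\mathbb Z/\ell^r$ are counted by $(P_{\ell,r}-P_{\ell,r+1})/(1+t)$. These series therefore determine the integral homology.

**Theorem.** *a) We have*
$$P_0=\frac{\prod_{c\in J^\circ\cup J'}(1+t^{2c-1}z^2)}{\prod_{c\in I^\circ}(1-t^cz)\ \prod_{c\in I'}(1-t^{2c}z^2)\ \prod_{c\in J^\circ}(1-t^{c-1}z)}.$$

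*b) If $\ell$ is odd, then $P_{\ell,r}=P_0$ for $r\ge2$, and*
$$P_{\ell,1}=P_0\cdot\prod_{c\in J^\circ\cup J'}\ \prod_{j\ge1}\frac{1+t^{2c\ell^j-1}z^{2\ell^j}}{1-t^{2c\ell^j-2}z^{2\ell^j}}.$$

*c) We have*
$$P_{2,1}=\prod_{c\in I}\frac1{1-t^cz}\ \prod_{c\in J}\prod_{j\ge0}\frac1{1-t^{2^jc-1}z^{2^j}}.$$

*d) If $r\ge2$ and $h=2^{r-1}$, then*
$$P_{2,r}=P_0\cdot\prod_{c\in J'}\frac{1+t^{h(c-1)-1}z^h}{1-t^{h(c-1)}z^h}.$$

**1.3.** For example, for $m=2$, $p=3$, $n=2$ the groups $H_0,\dots,H_7$ are
$$\mathbb Z,\quad\mathbb Z,\quad\mathbb Z\oplus\mathbb Z/2,\quad\mathbb Z/2,\quad\mathbb Z/2,\quad\mathbb Z/4,\quad0,\quad\mathbb Z,$$
and the others vanish. For $m\ge3$ the order of the 2-primary torsion is unbounded as $n$ grows, whereas for $m=1$ this torsion is killed by 2. It also follows that the variety of controllable and observable systems is maximal in the sense of Smith and Thom (see section 7).

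**1.4.** The proof compares $\mathcal R_n$ with the real Quot scheme $\mathcal Q_n$ of the affine line. Pairs of nested subsheaves form correspondences between the spaces $\mathcal Q_n$. We glue all the iterated correspondences into one space $\mathcal F_n$, a geometric bar construction.

In section 3 we show that the chain complex of $\bigsqcup\mathcal R_n$ is a tensor product of a factor coming from $\mathcal Q$ and a factor coming from $\mathcal F$. In sections 4–6 we split these factors into pieces with one or two inputs, and compute the pieces. They correspond to the singletons and the pairs of 1.2.

**1.5.** For $m=p=1$ Brockett [Br] found the $n+1$ components of $\mathcal R_n$. Segal [Se] identified them up to homotopy with spaces of complex rational functions, whose homology was computed in [CCMM]. For $m=1$ and arbitrary $p$ the homology over every prime field was found by Kamiyama [Ka]; see also Kozlowski and Yamaguchi [KY]. The spaces of *complex* systems were treated for all $m,p$ by Mann and Milgram [MM].

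The real multivariable case was studied by Byrnes and Duncan [BD], Delchamps [De] and Helmke [He]. In particular, Helmke computed the mod 2 Betti numbers of $\mathcal Q_n$ by a cell decomposition. As far as we know, for $m,p\ge2$ and general $n$ only estimates and groups of low degree were available for $\mathcal R_n$, even modulo 2.

**1.6.** Several of our tools are borrowed. Stratification by the subspaces reachable from the first inputs, and multiplication of systems with separated poles, are used in [He] and [MM]. The space $\mathcal W_n$ of section 3 is a conical resolution in the style of Vassiliev [Va]. Spaces of chains of subsheaves serve as compositions of correspondences in Finkelberg and Kuznetsov [FK, §5]. Lemma 3.2 uses the classical lossless completion of a stable system. Lemma 4.2 is a topological version of the complementation formula of Björner and Walker [BW]. The computation of the Bockstein of a square in 6.3 is due to Browder [Bro].

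## 2. Products

### 2.1. Notations

**2.1.1.** By a *module* we mean a finite-dimensional real vector space $T$ with an operator $A$, that is, a module of finite length over $P=\mathbb R[s]$. Its characteristic polynomial is $\chi_T$.

Let $\mathcal Q_n=\mathcal Q_n^m$ be the manifold of isomorphism classes of $n$-dimensional modules $T$ with a linear map $B:\mathbb R^m\to T$ whose image generates $T$. The columns of $B$ are called the *inputs*. Equivalently, a point of $\mathcal Q_n$ is a submodule $M\subset P^m$ of codimension $n$, and $T=P^m/M$. Note that $M$ is free of rank $m$. The map $\chi:\mathcal Q_n\to\mathbb R^n$ is proper, since the Quot scheme of $\mathbb P^1$ is projective.

Let $\mathcal E_n$ be the total space of the vector bundle $\operatorname{Hom}(T,\mathbb R^p)$ on $\mathcal Q_n$. Then $\mathcal R_n\subset\mathcal E_n$ is the open subset of those $C$ whose kernel contains no nonzero submodule.

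We write $\mathfrak o$ for the orientation local system of $T$. The tangent bundle of $\mathcal E_n$ is the quotient of $\operatorname{End}T\oplus T^m\oplus(T^*)^p$ by $\operatorname{End}T$. Hence its orientation system is $\mathfrak o^{m+p}$.

**2.1.2.** A *weighted flag* $\xi$ in $T$ consists of numbers $g_1,\dots,g_n\ge0$ and of nested subspaces $V_j$ of dimension $j$, given for those $j$ for which $g_j>0$. The subspaces $V_j$ are the *steps*. The *support* is the largest step, or $0$ if there is none.

Given a Euclidean metric on $T$, the map $\xi\mapsto\sum g_j\operatorname{pr}_{V_j}$ identifies weighted flags with positive semidefinite operators, and we use this topology. So convergence means convergence of all $g_j$, and of those $V_j$ whose limit weight is positive.

The eigenvalues $g_j+\dots+g_n$ are the *levels* of $\xi$. For $\lambda>0$ let $\xi^{\ge\lambda}$ be the span of the eigenvectors of level at least $\lambda$. It does not depend on the metric. Direct sums of weighted flags are defined by taking direct sums of these subspaces.

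A weighted flag is *invariant* if its steps are submodules. Let $\mathcal F_n=\mathcal F_n^m$ be the space of points of $\mathcal Q_n^m$ equipped with an invariant weighted flag of support $T$. The map
$$(\chi,g):\ \mathcal F_n\to\mathbb R^n\times[0,\infty)^{n-1}\times(0,\infty)$$
is proper. Adding zero inputs gives closed embeddings $\mathcal Q^m_n\subset\mathcal Q^{m'}_n$ and $\mathcal F^m_n\subset\mathcal F^{m'}_n$ for $m\le m'$.

**2.1.3.** Let $\Lambda$ be $\mathbb F_2$ or a localization of $\mathbb Z$, and let $e$ be an integer. For a space $X$ carrying the bundle $T$ we put
$$K(X)=K_e(X)=R\Gamma_c(X,\mathfrak o^e\otimes\Lambda).$$
All maps and tensor products of complexes are taken in the derived category. The complex $K$ is covariant for open embeddings and contravariant for proper maps. An open embedding is an *equivalence* if it induces an isomorphism on $K$.

We call a locally compact space *acyclic* if its compactly supported cohomology vanishes for all local coefficients. Any product $Y\times[0,\infty)$ is acyclic. So is a space which admits a map with acyclic fibers, and a space with a finite closed filtration with acyclic differences.

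**2.2.** The substitutions $A\mapsto\alpha A+\beta$ with $\alpha>0$ act on all the spaces and strata considered below. For such a space $X$ and a nonempty open interval $\Delta\subset\mathbb R$, let $X(\Delta)$ be the open subset where the real parts of all eigenvalues of $A$ lie in $\Delta$. We write $X^-$ and $X^+$ when $\Delta$ is the negative or the positive half-line.

**Lemma.** *The complement of $X(\Delta)$ in $X$ is acyclic.*

*Proof.* If $\Delta=(-\infty,\beta)$, let $f$ be the largest real part of an eigenvalue. Translations identify $\{f\ge\beta\}$ with $\{f=\beta\}\times[0,\infty)$. The other half-lines are similar. If $\Delta$ is bounded, we may assume that it is symmetric about $0$. We then use dilations and the largest absolute value of a real part. $\Box$

**2.3.** Every submodule of a direct sum of two modules with disjoint spectra is the sum of its intersections with the summands. Hence direct sum gives open embeddings $X_a^-\times X_b^+\to X_{a+b}$ for $X=\mathcal Q,\mathcal E,\mathcal R,\mathcal F$. By Lemma 2.2 we obtain products
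$$\mu:\ K(X_a)\otimes K(X_b)\to K(X_{a+b}).$$
The same Lemma allows us to use any two disjoint intervals, taken in increasing order. Using three intervals we see that $\mu$ is associative. It commutes with restriction to fewer inputs.

**2.4.** Let $Y$ be a space of modules $T$ with additional data, stable under translations. Suppose that the data include a continuously varying submodule $V\subset T$. Suppose also that $\chi_{T/V}$ factors through a map $Y\to Z$ whose fibers are spaces as in 2.2, with $V$ in the role of $T$.

**Lemma.** *Consider the open subset of $Y$ where $T/V$ has its spectrum in the left half-plane and $V$ has its spectrum in the right half-plane. Its embedding is an equivalence. The same holds with the half-planes exchanged.*

*Proof.* The set where the condition on $T/V$ fails is acyclic, by the translation argument of 2.2. In its complement, the set where the condition on $V$ fails has acyclic fibers over $Z$. $\Box$

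**2.5.** Let $X_n$ be a family of spaces with products as in 2.3. Suppose that it is stratified as $X_n=\bigsqcup_{a+b=n}X_{a,b}$, that the type $(a,b)$ is additive in direct sums, and that the sets $U_b=\bigcup_{b'\ge b}X_{n-b',b'}$ are open.

**Lemma.** *Assume that*

*a) the embeddings $X_{a,0}^-\times X_{0,b}^+\to X_{a,b}$ are equivalences;*

*b) the restrictions $K(X_a)\to K(X_{a,0})$ have sections.*

*Then these sections and the product give an isomorphism*
$$\bigoplus_{a+b=n}K(X_{a,0})\otimes K(X_{0,b})\ \xrightarrow{\ \sim\ }\ K(X_n).$$

*Proof.* The set $X_a^-\times X_{0,b}^+$ is open in $U_b$. It meets the closed stratum $X_{a,b}\subset U_b$ in $X_{a,0}^-\times X_{0,b}^+$. Therefore the composition
$$K(X_{a,0})\otimes K(X_{0,b})\to K(X_a)\otimes K(X_{0,b})\to K(U_b)\to K(X_{a,b})$$
is the isomorphism of a). Now use descending induction on $b$. $\Box$

## 3. Observability

**3.1.** Let $\mathcal W_n$ be the space of points of $\mathcal E_n$ equipped with an invariant weighted flag whose support lies in $\ker C$. These spaces have products as in 2.3. Over $\mathcal R_n$ the flag must be zero, so $\mathcal R_n$ is an open subset of $\mathcal W_n$.

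**Lemma.** *The embedding $\mathcal R_n\subset\mathcal W_n$ is an equivalence.*

*Proof.* At a point of $\mathcal E_n\setminus\mathcal R_n$, let $U\ne0$ be the largest submodule of $\ker C$. The fiber of $\mathcal W_n$ consists of all invariant weighted flags in $U$. The coordinate $g_{\dim U}$ splits off a factor $[0,\infty)$, so the fiber is acyclic. $\Box$

**3.2. Lemma.** *If $m\le p$, the map $K(\mathcal R_n)\to K(\mathcal E_n)$ has a section.*

*Proof.* We may replace the spaces by $\mathcal R_n^-$ and $\mathcal E_n^-$. By Poincaré duality our map becomes, up to a shift, the map induced on chains with local coefficients. Since $\mathcal E_n^-$ is a vector bundle over $\mathcal Q_n^-$, it is enough to find a continuous section of $\mathcal R_n^-\to\mathcal Q_n^-$.

On $\mathcal Q_n^-$ the Gramian $\int_0^\infty e^{\tau A}BB^{\mathsf t}e^{\tau A^{\mathsf t}}d\tau$ is positive definite. It defines a metric on $T$ for which $A+A^*=-BB^*$. Put $C=B^*:T\to\mathbb R^m\subset\mathbb R^p$.

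If $U\subset\ker C$ is a submodule, then $A^*=-A$ on $U$. So $U^\perp$ is a submodule containing the image of $B$, whence $U=0$. $\Box$

**3.3. Theorem.** *If $m\le p$, then*
$$K_e(\mathcal R_n)\simeq\bigoplus_{a+b=n}K_{e+p}(\mathcal Q_a)[-pa]\otimes K_e(\mathcal F_b).$$

*Proof.* Let $\mathcal W_{a,b}$ be the stratum where the support $V$ of the flag has dimension $b$. Then $\mathcal W_{a,0}=\mathcal E_a$ and $\mathcal W_{0,b}=\mathcal F_b$.

Passing to $T/V$ gives a map $\mathcal W_{a,b}\to\mathcal E_a$. If $T/V=P^m/M_1$, a point of the fiber is a submodule $M\subset M_1$ of codimension $b$, with an invariant weighted flag of full support in $M_1/M$. A basis of $M_1$ identifies the fiber with $\mathcal F_b$. So condition 2.5 a) follows from Lemma 2.4.

Condition 2.5 b) follows from Lemmas 3.1 and 3.2. It remains to apply the Thom isomorphism to $\mathcal E_a\to\mathcal Q_a$. $\Box$

## 4. Separating the inputs

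From now on $X$ stands for either $\mathcal Q$ or $\mathcal F$.

**4.1.** Fix $0<k<m$. Let $T'\subset T$ be the submodule generated by the first $m-k$ inputs. Let $X_{a,b}\subset X^m_{a+b}$ be the stratum where $\dim T'=b$. This is a stratification as in 2.5.

We have $X_{a,0}=X^k_a$, while $X_{0,b}$ is the vector bundle $T^{\oplus k}$ over $X_b^{m-k}$.

**4.2. Lemma.** *Let $T'$ be any proper nonzero submodule of a module $T$. Consider the invariant weighted flags of support $T$ which have no step complementary to $T'$. They form an acyclic space.*

*Proof.* Put $b=\dim T'$ and $a=n-b$. For a flag $\xi$ of support $T$, let $d_j(\xi)$ be the maximum of $\dim(U\cap T')$ over the $j$-dimensional subspaces $U$ which are comparable by inclusion with every step. The functions $d_j$ are upper semicontinuous.

Between consecutive steps $V^-\subset V^+$ (we count $0$ as a step), all the maxima are attained by any complete flag passing through $V^-+(V^+\cap T')$. So the differences $\varepsilon_j=d_j-d_{j-1}$ form a word in $0$ and $1$, and between consecutive steps the ones precede the zeros. Stratify the space of invariant flags by this word. The word $0^a1^b$ occurs exactly when some step is complementary to $T'$.

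In any other word we have $\varepsilon_j=1$ and $\varepsilon_{j+1}=0$ for some $j$. For a flag in the corresponding stratum, let $V^-$ be the largest step of dimension less than $j$, and let $V^+$ be the smallest step of dimension greater than $j$. Whether or not $g_j=0$, the part of the word between $V^-$ and $V^+$ consists of ones up to position $j$, followed by zeros. Hence the submodule
$$U=V^-+(V^+\cap T')$$
is the unique subspace attaining the maximum $d_j$. It equals $V_j$ if $g_j>0$.

By uniqueness and compactness of the Grassmannian, $U$ varies continuously on the stratum. Inserting or deleting the step $U$ does not change the word. So the stratum is the product of its subset $\{g_j=0\}$ with $[0,\infty)$. $\Box$

**4.3. Proposition.** *Suppose that the restrictions $K_e(X_a^m)\to K_e(X_a^k)$ have sections for all $a$. Then*
$$K_e(X_n^m)\simeq\bigoplus_{a+b=n}K_e(X_a^k)\otimes K_{e+k}(X_b^{m-k})[-kb].\tag{1}$$

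*Proof.* We have to check condition 2.5 a) for $a,b>0$. Let $P'=P^{m-k}\subset P^m$.

For $X=\mathcal Q$ take $V=T'$ and the map $\mathcal Q_{a,b}\to\mathcal Q_a^k$ given by $T/T'$. The kernel of $P^m\to T/T'$ has the form $P'\oplus M''$. A basis of $M''$ identifies the fiber with $\mathcal Q_{0,b}$. So Lemma 2.4 applies.

For $X=\mathcal F$ let $O\subset\mathcal F_{a,b}$ be the open subset where the flag has a step $V$ complementary to $T'$. By Lemma 4.2 its complement has acyclic fibers over $\mathcal Q_{a,b}$. The set $\mathcal F_{a,0}^-\times\mathcal F_{0,b}^+$ is the preimage of an open subset of $\mathcal Q_{a,b}$. We may therefore replace both spaces by their intersections with $O$.

Passing to $T/V=P^m/M_1$, with the weights $g_{a+1},\dots,g_n$, gives a map $O\to\mathcal F_{0,b}$. For $M\subset M_1$, the condition $V\cap T'=0$ means that $M\supset M_1\cap P'$. Since $M_1/(M_1\cap P')\simeq P^k$, the fibers are copies of $\mathcal F_a^k$. Now apply Lemma 2.4 with the half-planes exchanged. $\Box$

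**4.4.** There is a retraction $\pi:X_n^m\to X_n^1$. It sends $T$ to $P/(\chi_T)$, and a step $V$ to the submodule with characteristic polynomial $\chi_V$. It is proper by 2.1. When the local system is trivial, $\pi^*$ is a section of the restriction. We obtain the following.

**Corollary.** *Formula (1) holds for $k=1$ if $e$ is even or $\Lambda=\mathbb F_2$.* $\Box$

**4.5. Lemma.** *For $m'\geq m$ the restriction $H_c^\bullet(X_n^{m'},\mathbb F_2)\to H_c^\bullet(X_n^m,\mathbb F_2)$ is surjective.*

*Proof.* We use induction on $m$. For $m=1$ use $\pi^*$. In general, by 2.5 and 4.4, the target is spanned by products $\pi^*\alpha\cdot\iota\gamma$. Here $\gamma\in H_c^\bullet(X_b^{m-1},\mathbb F_2)$, and $\iota$ is the Thom isomorphism followed by extension by zero from $X_{0,b}$.

The class $\pi^*\alpha$ extends to $X^{m'}$. By induction $\gamma$ has an extension $\tilde\gamma$. Now $X_b^{m-1}\subset X_b^m$ is the zero locus of the last input, which is the tautological section of $T$ on $X_{0,b}$. Hence $\iota\gamma$ is the restriction of the cup product of $\tilde\gamma$ with the top Stiefel–Whitney class of $T$. $\Box$

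## 5. One and two inputs

**5.1.** We recall two facts on symmetric powers.

**5.1.1.** A based self-map of $S^d$ of degree $k$ acts on $R\Gamma_c(\operatorname{Sym}^j\mathbb R^d,\mathbb Z)$ as multiplication by $k^j$. Indeed, by Dold [Do], the reduced chains of $(S^d)^{\wedge j}/S_j$ are obtained by applying $\operatorname{Sym}^j$ to the simplicial abelian group of reduced chains of $S^d$. This functor preserves homotopies and is homogeneous of degree $j$.

**5.1.2.** The direct sum over $j$ of the groups $H_c^\bullet(\operatorname{Sym}^j\mathbb R^3,\mathbb Z)$ is the cohomology of the Eilenberg–MacLane space of type $(\mathbb Z,3)$. Its $\ell$-primary torsion is killed by $\ell$. The series $\sum\dim H_c^i(\operatorname{Sym}^j\mathbb R^3)\,t^iz^j$ equals
$$1+t^3z,\qquad (1+t^3z)\prod_{j\ge1}\frac{1+t^{2\ell^j+1}z^{\ell^j}}{1-t^{2\ell^j+2}z^{\ell^j}},\qquad\prod_{j\ge0}\frac1{1-t^{2^{j+1}+1}z^{2^j}}$$
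over $\mathbb Q$, over $\mathbb F_\ell$ with $\ell$ odd, and over $\mathbb F_2$ respectively. See Cartan [Ca] and, for the grading by $j$, Milgram [Mi].

**5.2.** We have $\mathcal Q_n^1=\mathbb R^n$, so $\mathfrak o$ is trivial on $X_n^1$. Let $\mathbb H$ be the open upper half-plane.

**Lemma.** *We have $K(\mathcal Q_n^1)=\Lambda[-n]$ and*
$$K(\mathcal F_n^1)\simeq\bigoplus_{a+2j=n}R\Gamma_c(\operatorname{Sym}^j\mathbb R^3,\Lambda)[-2a].$$

*Proof.* If $\chi$ has a multiple real root, then $P/(\chi)$ has a submodule without a complement. The fiber of $\mathcal F_n^1$ over $\chi$ is then acyclic by Lemma 4.2.

An invariant weighted flag of full support in $P/(\chi)$ assigns a positive level to each irreducible factor of $\chi$, counted with multiplicity. So the rest of $\mathcal F_n^1$ is the disjoint union of the open sets $\mathbb R^{2a}\times\operatorname{Sym}^j(\mathbb H\times\mathbb R_{>0})$, where $a$ is the number of real roots. $\Box$

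**5.3.** In the rest of this section and in section 6 we assume that $e$ is odd.

**Lemma.** *The torsion of $H_c^\bullet(\mathcal Q_n^2,\mathfrak o)$ is killed by 2. The free part is $\mathbb Z$ in degree $n$ if $n$ is even, and is zero if $n$ is odd.*

*Proof.* Take $k=1$ in 4.1. A point of $\mathcal Q_{a,b}$ has a unique basis $(f_1,0),(f_2,f_3)$ with $f_1,f_3$ monic of degrees $b,a$ and $\deg f_2<b$. So this stratum is a cell of dimension $a+2b$.

The cellular cochains form a differential graded algebra. Products of cells are open embeddings of connected manifolds, so a product of generators is a generator. Let $x,y$ be the generators for $\mathcal Q_{1,0},\mathcal Q_{0,1}$. Then the monomials $x^ay^b$ form a basis, and $yx=\pm xy$.

The system $\mathfrak o$ is nontrivial on $\mathcal Q_1^2=\mathbb R\times\mathbb{RP}^1$, so we may assume $dx=2y$. Hence $d(x^2)$ is $0$ or $\pm4xy$. Since $d(xy)=2y^2\neq0$ and $d^2=0$, it is $0$. Thus
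$$d(x^{2j}y^b)=0,\qquad d(x^{2j+1}y^b)=2x^{2j}y^{b+1}.\qquad\Box$$

**5.4.** Identify $P^2$ with $\mathbb C[s]$. Let $X_n^{\rm id}\subset X_n^2$ be the closed subset where $M$, and the preimages of all the steps, are ideals. It is empty for odd $n$. We have $X_{2j}^{\rm id}=\operatorname{Sym}^jN$, where $N=\mathbb C$ for $X=\mathcal Q$ and $N=\mathbb C\times\mathbb R_{>0}$ for $X=\mathcal F$. The complex structure of $T$ trivializes $\mathfrak o$ on this subset.

**Lemma.** *If $2$ is invertible in $\Lambda$ and $m\ge2$, the restriction $K(X_{2j}^m)\to K(X_{2j}^{\rm id})$ has a section.*

*Proof.* Let $N_+,N_-\subset N$ be the parts over the open upper and lower half-planes. The open subset $Y\subset X_{2j}^1$ where $A$ has no real eigenvalue is $\operatorname{Sym}^jN_+$.

On $\pi^{-1}Y$ the bundle $T$ has a complex structure: apply to $A$ the function equal to $i$ on the upper half-plane and to $-i$ on the lower one. This trivializes $\mathfrak o$, and we obtain a map
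$$\Phi:\ R\Gamma_c(Y,\Lambda)\xrightarrow{\ \pi^*\ }K(\pi^{-1}Y)\to K(X_{2j}^m)\to K(X_{2j}^{\rm id}).$$
It suffices to prove that $\Phi$ is invertible.

The intersection $X_{2j}^{\rm id}\cap\pi^{-1}Y$ is the disjoint union of the sets $\operatorname{Sym}^{j-q}N_+\times\operatorname{Sym}^qN_-$. On the $q$-th set, $\pi$ conjugates the points of $N_-$, and our two trivializations of $\mathfrak o$ differ by $(-1)^q$. By 5.1.1 this sign can be replaced by the action of a reflection $\rho$ of $N_+$ on these $q$ points.

So $\Phi$ is induced by the following map from the one-point compactification of $N$ to that of $N_+$. It is the identity on $N_+$, is conjugation followed by $\rho$ on $N_-$, and collapses the rest. This is a map of spheres of degree 2. By 5.1.1, $\Phi$ is $2^j$ times an isomorphism. $\Box$

**5.5. Proposition.** *If $2$ is invertible in $\Lambda$, the restriction $K(X_n^2)\to K(X_n^{\rm id})$ is an isomorphism. Consequently (1) holds for $k=2$ and $e$ odd.*

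*Proof.* For $X=\mathcal Q$ the first assertion follows from Lemmas 5.3 and 5.4.

Stratify $\mathcal F_n^2$ by the dimensions of the steps. A stratum is the product of $\mathbb R_{>0}^q$ with the space $\mathcal Q(n_1,\dots,n_q)$ of chains $P^2\supset M_1\supset\dots\supset M_q$ of given successive codimensions. Forgetting $M_q$ is a map with fibers $\mathcal Q^2_{n_q}$. By Lemma 2.4 and induction, the product gives
$$K(\mathcal Q(n_1,\dots,n_q))\simeq K(\mathcal Q^2_{n_1})\otimes\dots\otimes K(\mathcal Q^2_{n_q})\tag{2}$$
for any $\Lambda$. The same holds for chains of ideals, compatibly with restriction. So the restriction is an isomorphism on each stratum, and hence on $\mathcal F_n^2$.

The last assertion follows from 5.4 and 4.3. $\Box$

## 6. The prime 2

In this section $\Lambda=\mathbb Z_{(2)}$, and $e$ is odd.

**6.1.** Each of our complexes is a finite direct sum of shifts of $\Lambda$ and of *Moore complexes*. A Moore complex of order $2^r$ has a basis $a,c$ with $da=2^rc$.

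Let $(E^r,\beta_r)$ be the Bockstein spectral sequence, so that $E^1$ is the cohomology modulo 2. Every class in $E^r$ is represented by a map from a Moore complex of order $2^r$. The pages satisfy the Künneth formula, and the $\beta_r$ are derivations for our products.

**Lemma.** *A map $f:K\to K'$ which is surjective on every page has a section.*

*Proof.* For each Moore summand of $K'$ of order $2^r$, lift the class of $a$ to $E^r(K)$, and represent the lift by a map from this summand to $K$. Treat the free summands in the same way, using $E^\infty$. We obtain a map $g:K'\to K$.

Modulo 2, the map $fg$ changes each basis vector only by vectors $c$ from summands of smaller order. Here the free summands have infinite order. So $fg$ is invertible modulo 2, and hence invertible. $\Box$

**6.2.** Let $\tau$ denote the transposition of two tensor factors.

**Lemma.** *Given $m,a,b$, for $m'$ large the maps*
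$$\mu,\ (-1)^{ab}\mu\tau:\ K(\mathcal F_a^{m'})\otimes K(\mathcal F_b^{m'})\to K(\mathcal F_{a+b}^{m'})$$
*agree after restriction to $\mathcal F_{a+b}^m$.*

*Proof.* We may assume $a,b>0$. Let $O\subset\mathcal F_{a+b}^m$ be the open subset where there is a step $V$ of dimension $b$. The weights $g_1,\dots,g_b$ give a flag in $V$, and the other weights give a flag in $T/V$.

Choose a finite tuple $\varphi$ of sections spanning the vector bundle $V$ on $O$. Give $T/V$ the inputs $(B,0)$, and give $V$ the inputs $(0,\varphi)$. This defines a map $f:O\to\mathcal F_a^{m'}\times\mathcal F_b^{m'}$. It is proper, since it commutes with the proper maps recording $\chi_{T/V}$, $\chi_V$ and the weights. Let $\nu$ be $f^*$ followed by extension by zero to $\mathcal F_{a+b}^m$.

The preimage of $\mathcal F_a^{m',-}\times\mathcal F_b^{m',+}$ is a copy of $\mathcal F_a^{m,-}\times\mathcal F_b^{m,+}$. On it $f$ is properly homotopic to the standard embedding. Indeed, if $B_V$ is the component of $B$ in $V$, we use the inputs $(\lambda B_V,(1-\lambda)\varphi)$ for $0\le\lambda\le1$.

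This copy is embedded in $\mathcal F_{a+b}^m$ by direct sum, after all levels of the second flag have been raised by the top level of the first. Raising them by $\lambda$ times this level gives an isotopy, through open embeddings, to the embedding of 2.3.

Hence $\nu$ is the restriction of $\mu$. Exchanging the half-planes, we find that $\nu$ is also the restriction of $(-1)^{ab}\mu\tau$. The sign comes from reordering the summands of $T$ in $\mathfrak o$. $\Box$

**6.2.1.** Together with Lemma 4.5 this shows that the algebra $\bigoplus_nH_c^\bullet(\mathcal F_n^m,\mathbb F_2)$ is commutative.

**6.3.** Let $x\in H_c^2(\mathcal F_1^1)$ and $u\in H_c^3(\mathcal F_2^1)$ generate the summands $(a,j)=(1,0)$ and $(0,1)$ of Lemma 5.2. Then $x^n$ and $x^{n-2}u$ generate the summands with $j=0$ and $j=1$, because they come from the top classes of connected open subsets. By 5.1.2 they form a basis of $E^2$ for $\mathcal F_n^1$.

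We keep the letters $x,u$ for the pullbacks modulo 2 to $\mathcal F^m$, where $m\geq2$. By 6.2.1 the square of a class in $E^r$ survives to $E^{r+1}$. Hence
$$a_r=x^{2^{r-1}}$$
survives to $E^r$. By 4.4 the class $u$ spans $H_c^3(\mathcal F_2^m,\mathbb F_2)$, and by 5.4 the rational cohomology in this degree is nonzero. So $u$ survives to $E^\infty$.

For $m=2$, let $y\in H_c^3(\mathcal F_1^2,\mathbb F_2)$ and $v\in H_c^5(\mathcal F_2^2,\mathbb F_2)$ be the images of $x,u$ under the map $\iota$ of 4.5. They are reductions of integral classes.

**Proposition.** *Let $m=2$ and $r\ge2$, and put $c_r=x^{2^{r-1}-2}v$. Then the page $E^r$ for $\bigsqcup_n\mathcal F_n^2$ has the basis*
$$a_r^i\,c_r^{\eta}\,u^{\varepsilon},\qquad i\ge0,\quad\eta,\varepsilon\in\{0,1\},$$
*and $\beta_ra_r=c_r$.*

*Proof.* Filter $(E^1,\beta_1)$ by the stratification 4.1 with $k=1$. By 4.4 its graded pieces are the groups $H_c^\bullet(\mathcal F_{a,b},\mathbb F_2)$ with their Bocksteins. By the proof of 4.3, the homology of these pieces has the basis $x^iu^\varepsilon y^jv^\eta$.

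We have $\beta_1x=y$, because $\mathfrak o$ is nontrivial on $\mathcal F_1^2=\mathbb R^2\times\mathbb{RP}^1$. The classes $y,u,v$ are cycles. So the next page of the filtration spectral sequence has the basis $x^{2i}u^\varepsilon v^\eta$. These classes are $\beta_1$-cycles, and hence form a basis of $E^2$.

The space $\mathcal F_2^2$ is the union of the strata $\mathcal Q_2^2\times\mathbb R$ and $\mathcal Q(1,1)\times\mathbb R^2$. By Lemma 5.3 and (2), the group $H_c^5$ of each stratum is killed by 2. So $H_c^5(\mathcal F_2^2,\mathfrak o)$ is killed by 4, and $v$ vanishes in $E^3$. The only class which can hit $v$ is $x^2$. Thus $\beta_2a_2=c_2$.

Assume the Proposition for $r$. Then $E^{r+1}$ has the required basis, since $a_{r+1}=a_r^2$ and $c_{r+1}=c_ra_r$. It remains to compute $\beta_{r+1}(a_r^2)$.

Represent $a_r$ on $\mathcal F^{m'}$, with $m'$ large, by a map from a Moore complex $L$ with $da=2^rc$. Multiplying and restricting to $\mathcal F^2$, we obtain a chain map $\theta$ defined on $L\otimes L$. The class $a_r$ has even degree and lives on $\mathcal F_n$ with $n$ even. So Lemma 6.2 gives a homotopy $H$ with $\theta-\theta\tau=dH+Hd$. Therefore
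$$d\big(\theta(a\otimes a)-2^rH(a\otimes c)\big)=2^{r+1}\theta(c\otimes a)+2^{2r}H(c\otimes c).$$
Since $r\ge2$, this gives $\beta_{r+1}(a_r^2)=c_ra_r$. $\Box$

**6.4. Proposition.** *Formula (1) holds over $\mathbb Z_{(2)}$ for $k=2$ and $e$ odd.*

*Proof.* By 4.3 and 6.1 it suffices to show that restriction from $X^m$ to $X^2$ is surjective on every page. For $E^1$ this is Lemma 4.5. Let $r\ge2$.

For $X=\mathcal F$ the page is generated as an algebra by $a_r$, $\beta_ra_r$ and $u$. All three classes are defined on $\mathcal F^m$.

For $X=\mathcal Q$, by Lemma 5.3, the page has one class of degree $n$ for each even $n$. By 4.4 the space $H_c^n(\mathcal Q_n^m,\mathbb F_2)$ is one-dimensional and restricts isomorphically to $\mathcal Q_n^2$. By 5.4 the rational cohomology in this degree is nonzero. So its generator survives to $E^\infty$. $\Box$

## 7. Homology of $\mathcal R_n$

**7.1.** For an integer $c$ put
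$$C(X^m,c)=\bigoplus_nK_{c+1}(X_n^m)[(c+1)n].$$
We regard it as a chain complex with an additional grading by $n$. A class in $H_c^\delta(X_n^m)$ thus has homological degree $(c+1)n-\delta$. Poincaré duality and Theorem 3.3 give
$$\bigoplus_nC_\bullet(\mathcal R_n,\Lambda)\simeq C(\mathcal Q^m,m-1)\otimes C(\mathcal F^m,p+m-1).$$
Formula (1) becomes
$$C(X^m,c)\simeq C(X^k,c)\otimes C(X^{m-k},c-k).$$

Over $\mathbb F_2$ this holds with $k=1$ for all $c$. Over $\mathbb Z_{(\ell)}$, for any prime $\ell$, it holds with $k=1$ for odd $c$ by 4.4, and with $k=2$ for even $c$ by 5.5 and 6.4. Iterating, we obtain the following Theorem.

**Theorem.** *For every prime $\ell$ the complex $\bigoplus_nC_\bullet(\mathcal R_n,\mathbb Z_{(\ell)})$ is isomorphic, compatibly with the grading by $n$, to*
$$\bigotimes_{c\in I^\circ}C(\mathcal Q^1,c)\ \otimes\bigotimes_{c\in I'}C(\mathcal Q^2,c)\ \otimes\bigotimes_{c\in J^\circ}C(\mathcal F^1,c)\ \otimes\bigotimes_{c\in J'}C(\mathcal F^2,c).\qquad\Box$$

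**7.2.** *Proof of Theorem 1.2.* Over a given prime field, let $\sigma_c$ be obtained from the series of 5.1.2 by the substitution $t^\delta z^j\mapsto t^{2(c+1)j-\delta}z^{2j}$. By 5.2, 5.3, 5.5 and 6.3 the four kinds of factors have the following Poincaré series, where $h=2^{r-1}$.

| factor | characteristic $\ne2$ | page $E^r$ at the prime 2, $r\ge2$ |
|---|---|---|
| $C(\mathcal Q^1,c)$ | $(1-t^cz)^{-1}$ | $(1-t^cz)^{-1}$ |
| $C(\mathcal Q^2,c)$, $c$ even | $(1-t^{2c}z^2)^{-1}$ | $(1-t^{2c}z^2)^{-1}$ |
| $C(\mathcal F^1,c)$ | $\sigma_c\,(1-t^{c-1}z)^{-1}$ | $(1+t^{2c-1}z^2)(1-t^{c-1}z)^{-1}$ |
| $C(\mathcal F^2,c)$, $c$ even | $\sigma_c$ | $(1+t^{2c-1}z^2)\dfrac{1+t^{h(c-1)-1}z^h}{1-t^{h(c-1)}z^h}$ |

The middle column gives a) and the formula for $P_{\ell,1}$ in b). For odd $\ell$ the torsion of each factor is killed by $\ell$, by 5.1.2. The same then holds for the tensor product, which completes b). The last column gives d).

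Over $\mathbb F_2$ we use instead the factors $C(\mathcal Q^1,c)$ for $c\in I$ and $C(\mathcal F^1,c)$ for $c\in J$. Their series are $(1-t^cz)^{-1}$ and $\sigma_c(1-t^{c-1}z)^{-1}$. This gives c). $\Box$

**7.3. Corollary.** *Suppose that $m\ge3$, or that $m=2$ and $p$ is odd. For $n\geq1$ the exponent of the 2-primary torsion of $H_\bullet(\mathcal R_n,\mathbb Z)$ is the largest power of $2$ not exceeding $2n$.*

*Proof.* The hypothesis says that $J'$ is nonempty. By the formulas of 1.2, the coefficient of $z^n$ in $P_{2,r}-P_0$ is zero for $n<2^{r-1}$ and nonzero for $n=2^{r-1}$. It stays nonzero for larger $n$ because of the factor $C(\mathcal Q^1,0)$ in 7.1. $\Box$

**7.4. Corollary.** *Let $\mathcal R_n(\mathbb C)$ be the variety of complex controllable and observable systems. Then*
$$\dim H_\bullet(\mathcal R_n,\mathbb F_2)=\dim H_\bullet(\mathcal R_n(\mathbb C),\mathbb F_2).$$

*Proof.* The arguments of 2.1–4.4 apply to complex modules, with Hermitian metrics and doubled Thom shifts. In this case $\mathcal Q_n^1=\mathbb C^n$ and $\mathcal F_n^1=\operatorname{Sym}^n(\mathbb C\times\mathbb R_{>0})$. We obtain the mod 2 Poincaré series (cf. [MM])
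$$\prod_{c\in I}\frac1{1-t^{2c}z}\ \prod_{c\in J}\prod_{j\ge0}\frac1{1-t^{2^{j+1}c-1}z^{2^j}}.$$
At $t=1$ it coincides with $P_{2,1}$. $\Box$

## References

[BW] A. Björner, J. Walker, *A homotopy complementation formula for partially ordered sets*, European J. Combin. 4 (1983), 11–19.

[Br] R. Brockett, *Some geometric questions in the theory of linear systems*, IEEE Trans. Automat. Control 21 (1976), 449–455.

[Bro] W. Browder, *Torsion in H-spaces*, Ann. of Math. 74 (1961), 24–51.

[BD] C. Byrnes, T. Duncan, *On certain topological invariants arising in system theory*, in: New Directions in Applied Mathematics, Springer, 1982.

[Ca] H. Cartan, *Algèbres d'Eilenberg–MacLane et homotopie*, Séminaire Henri Cartan 7 (1954/55).

[CCMM] F. Cohen, R. Cohen, B. Mann, R. J. Milgram, *The topology of rational functions and divisors of surfaces*, Acta Math. 166 (1991), 163–221.

[De] D. Delchamps, *Global structure of families of multivariable linear systems with an application to identification*, Math. Systems Theory 18 (1985), 329–380.

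[Do] A. Dold, *Homology of symmetric products and other functors of complexes*, Ann. of Math. 68 (1958), 54–80.

[FK] M. Finkelberg, A. Kuznetsov, *Global intersection cohomology of quasimaps' spaces*, Internat. Math. Res. Notices (1997), 301–328.

[He] U. Helmke, *The cohomology of moduli spaces of linear dynamical systems*, Regensburger Math. Schriften 24, 1993.

[Ka] Y. Kamiyama, *Remarks on spaces of real rational functions*, Rocky Mountain J. Math. 37 (2007), no. 1.

[KY] A. Kozlowski, K. Yamaguchi, *Spaces of non-resultant systems of bounded multiplicity with real coefficients*, arXiv:2212.05494.

[MM] B. Mann, R. J. Milgram, *Some spaces of holomorphic maps to complex Grassmann manifolds*, J. Differential Geom. 33 (1991), 301–324.

[MH] C. Martin, R. Hermann, *Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants*, SIAM J. Control Optim. 16 (1978), 743–755.

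[Mi] R. J. Milgram, *The homology of symmetric products*, Trans. Amer. Math. Soc. 138 (1969), 251–265.

[Se] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.

[Va] V. Vassiliev, *Complements of Discriminants of Smooth Maps: Topology and Applications*, revised edition, Amer. Math. Soc., 1994.
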